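\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}
\title{Classification of Asymptotic Behavior in Multigroup SIRS and SEIRS Models, with and without Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the long-time behavior of multigroup epidemic models in which immunity is lost. The number of groups, the irreducible contact network and all the rates are arbitrary, and the disease may cause deaths. When an individual passes through at most three stages between infection and renewed susceptibility, a single threshold decides the outcome. At or below it the disease dies out. Above it there is a globally asymptotically stable endemic equilibrium. This settles the global stability problem for the multigroup SIRS, SEIS and SEIRS models. The bound of three stages is sharp. We then show that, off the threshold, the classification survives weak multiplicative white noise, however degenerate. Solutions driven by the same noise approach each other exponentially fast, and the endemic stationary distribution is unique without any H\"ormander condition.

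\medskip
\noindent{\bf Running Title.} Classification in Multigroup SEIRS Models
\end{abstract}

\section{Introduction}\label{sec:int}
The idea that one number separates the diseases that spread from those that do not goes back to Kermack and McKendrick \cite{KM}. A large part of mathematical epidemiology asks how much more this number determines. For infections that give only temporary protection, the standard description is the SEIRS model, which has four classes:
\begin{itemize}
\item (S): susceptible individuals;
\item (E): exposed individuals, who are infected but do not yet transmit;
\item (I): infectious individuals;
\item (R): recovered individuals, who are immune for a while and then return to (S).
\end{itemize}
Real populations consist of groups that differ in location, behavior or species. With $n$ groups the equations are
\begin{equation}\label{seirs}
\begin{cases}
\dot S_i=\alpha_i-\mu_iS_i-S_i\sum_j\beta_{ij}I_j+\delta_iR_i,\\
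\dot E_i=S_i\sum_j\beta_{ij}I_j-(\mu_i+\epsilon_i)E_i,\\
\dot I_i=\epsilon_iE_i-(\mu_i+\rho_i+\gamma_i)I_i,\\
\dot R_i=\gamma_iI_i-(\mu_i+\delta_i)R_i.
\end{cases}
\end{equation}
Here $\alpha_i$ is the recruitment rate, $\mu_i$ and $\rho_i$ are the natural and disease-induced death rates, and $\beta_{ij}$ are the transmission coefficients. Latency, infectiousness and immunity end at rates $\epsilon_i$, $\gamma_i$ and $\delta_i$. Omitting (E) gives the SIRS model, and omitting (R) gives the SEIS model.

We treat these models together. In group $i$, a newly infected individual goes through stages $1,\dots,m_i$, any of which may be infectious:
\begin{equation}\label{ode}
\begin{cases}
\dot S_i=\alpha_i-\mu_iS_i-S_i\Phi_i+\gamma_{im_i}X_{im_i},\\
\dot X_{i1}=S_i\Phi_i-(\mu_i+\rho_{i1}+\gamma_{i1})X_{i1},\\
\dot X_{ik}=\gamma_{i,k-1}X_{i,k-1}-(\mu_i+\rho_{ik}+\gamma_{ik})X_{ik},\quad 2\le k\le m_i,
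\end{cases}
\end{equation}
where $\Phi_i=\sum_{j,k}f_{ijk}(X_{jk})$ is the force of infection. Write \eqref{ode} as $\dot Z=F(Z)$. A fluctuating environment leads to
\begin{equation}\label{sde}
dZ_l(t)=F_l(Z(t))\,dt+\eps Z_l(t)\,\sigma_l\cdot dB(t),
\end{equation}
where $B$ is a $d$-dimensional Brownian motion and $\sigma_l\in\R^d$. If $d=1$, one random factor acts on every class of every group, and the diffusion is highly degenerate.

Dieu, Nguyen, Du and Yin \cite{DNDY} classified \eqref{sde} for one group with permanent immunity and $d=1$. Their aim was a stochastic version of the classical alternative between extinction and convergence to an endemic equilibrium. Thresholds for extinction and persistence have since been found in much greater generality; see \cite{Ben,DN,FS,HN,NYZ}. Persistence, however, does not say what the disease does once it is established. In \cite{DNDY} the uniqueness of the endemic state is derived from a bracket condition and from the global stability of an equilibrium of an associated deterministic system. For \eqref{seirs}, to our knowledge, the deterministic question has itself remained open: \emph{above the threshold, does every positive solution converge to the endemic equilibrium?}

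The known answers are as follows. Lajmanovich and Yorke \cite{LY} treated the multigroup SIS model, which is monotone. Guo, Li and Shuai \cite{GLS1,GLS2} treated the multigroup SIR and SEIR models, where $\delta_i=0$, by adding Volterra-type Lyapunov functions with suitable weights. Loss of immunity puts a term of indefinite sign into their computation. For the multigroup SIRS model, Muroya, Enatsu and Kuniya \cite{MEK} controlled this term when immunity is lost slowly enough. For the SEIRS model even a single group of constant size was difficult. Global stability was conjectured by Liu, Hethcote and Levin \cite{LHL}, proved for slow or fast loss of immunity by Li, Muldowney and van den Driessche \cite{LMD}, and completed by Cheng and Yang \cite{CY}; see also \cite{LL}. Those proofs use compound matrices of a three-dimensional system. In the opposite direction, Hethcote, Stech and van den Driessche \cite{HSD} showed that one infectious stage followed by three immune stages can produce sustained oscillations.

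Our main result, Theorem \ref{thm:main}, closes the gap between these positive results and this counterexample. \emph{If $m_i\le3$ for all $i$, then above the threshold the endemic equilibrium of \eqref{ode} is globally asymptotically stable, for every irreducible network and all values of the rates.} Theorem \ref{thm:noise} carries the classification over to \eqref{sde} for small $\eps$, with no condition on the vectors $\sigma_l$.

We do not construct a Lyapunov function. Instead we average over an arbitrary invariant measure and prove that each group damps the fluctuations of its force of infection. Fluctuations are measured by Volterra's function, and the groups are combined with the weights of \cite{GLS1,GLS2}. The new part is the estimate of the return flow. It uses a reweighted total population, which absorbs the disease-induced deaths, and a martingale relation between the growth rates of consecutive stages.

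Section \ref{sec:thr} defines the threshold $\lambda$, treats the cases $\lambda\le0$ and $\lambda>0$, and then adds the noise. Section \ref{sec:ex} compares the results with earlier ones, states their limits, and gives examples.

\section{Threshold Between Extinction and Endemic Stability}\label{sec:thr}
The following assumptions are in force throughout this section.
\begin{itemize}
\item[(A1)] $m_i\in\{1,2,3\}$, $\alpha_i>0$, $\mu_i>0$ and $\rho_{ik}\ge0$. Moreover, $\gamma_{ik}>0$ for $k<m_i$, and $\gamma_{im_i}\ge0$.
\item[(A2)] Each $f_{ijk}$ is $C^1$ and nondecreasing on $[0,\infty)$, $f_{ijk}(0)=0$, and $f_{ijk}(x)/x$ is nonincreasing. We put $\beta_{ijk}=f_{ijk}'(0)$.
\item[(A3)] The $n\times n$ matrix with entries $\sum_k\beta_{ijk}$ is nonzero and irreducible.
\end{itemize}
Assumption (A2) covers both $\beta x$ and $\beta x/(1+hx)$. It implies
\begin{equation}\label{elast}
0\le xf_{ijk}'(x)\le f_{ijk}(x)\le\beta_{ijk}x,
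\end{equation}
and $f_{ijk}$ is positive on $(0,\infty)$ when $\beta_{ijk}>0$. Define
$$S_i^0=\frac{\alpha_i}{\mu_i},\qquad b_{ik}=\frac1{\mu_i+\rho_{ik}+\gamma_{ik}},\qquad \theta_i=\prod_{k=1}^{m_i}\gamma_{ik}b_{ik}\in[0,1).$$
Thus $\theta_i$ is the probability that an infected individual becomes susceptible again.

The state space is the orthant $\R^D_+$ with $D=\sum_i(1+m_i)$, and $\R_+^{D,\circ}$ denotes its interior. The orthant is forward invariant. The group size $N_i=S_i+\sum_kX_{ik}$ satisfies
\begin{equation}\label{size}
\dot N_i\le\alpha_i-\mu_iN_i,
\end{equation}
so solutions are bounded. The disease-free equilibrium $Z^0$ has $S_i=S_i^0$ and $X_{ik}=0$.

Call the stage $(j,k)$ \emph{infected} if $\beta_{ijk'}>0$ for some $i$ and some $k'\ge k$. Let $A$ be the matrix obtained by linearizing the equations of the infected stages at $Z^0$. Its off-diagonal entries are nonnegative, and it is irreducible by (A1) and (A3). Our threshold is its Perron eigenvalue,
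\begin{equation}\label{lambda}
\lambda:=\max\{\operatorname{Re}\zeta:\ \zeta\text{ is an eigenvalue of }A\}.
\end{equation}
It has the sign of $R_0-1$, where $R_0$ is the basic reproduction number \cite{DW}. For the one-group SIR model, $\lambda=\alpha\beta/\mu-(\mu+\rho+\gamma)$.

Let $v$ be a positive left eigenvector of $A$ for $\lambda$, and let $U=\sum v_{jk}X_{jk}$, summed over the infected stages. Then
\begin{equation}\label{U}
\dot U=\lambda U+\sum_iv_{i1}\Big(S_i\Phi_i-S_i^0\sum_{j,k}\beta_{ijk}X_{jk}\Big),\qquad \dot U\ge-C_0U,
\end{equation}
where $C_0=\max 1/b_{ik}$. The set $\{U=0\}$ is forward invariant, and on it \eqref{ode} is an exponentially stable affine system with equilibrium $Z^0$. By irreducibility, a solution with $U(0)>0$ lies in $\R_+^{D,\circ}$ for all $t>0$.

\subsection{Case 1: $\lambda\le0$}
This half of the classification is standard. We include the short proof.

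\begin{thm}\label{thm:ext}
If $\lambda\le0$, every solution of \eqref{ode} in $\R_+^D$ converges to $Z^0$.
\end{thm}

\begin{proof}
Let $K$ be the $\omega$-limit set of the solution. It is compact and invariant, and $N_i\le S_i^0$ on $K$ by \eqref{size}. Let $z$ maximize $U$ on $K$, so that $\dot U=0$ at $z$. Suppose $U(z)>0$. Then $U$ is positive on the backward orbit of $z$, and hence $z\in\R_+^{D,\circ}$. At this point $S_i<S_i^0$ and $\Phi_i>0$, so \eqref{elast} and \eqref{U} give $\dot U<0$, a contradiction. Thus $K\subset\{U=0\}$, where the only nonempty compact invariant set is $\{Z^0\}$.
\end{proof}

\subsection{Case 2: $\lambda>0$}
We assume $\lambda>0$ in this subsection. The plan is to show that the point mass at an endemic equilibrium is the only invariant probability measure with compact support in $\R_+^{D,\circ}$. Permanence and linear stability will then give convergence.

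\begin{lem}\label{lem:perm}
The following assertions hold.
\begin{enumerate}
\item There is an equilibrium $Z^*\in\R_+^{D,\circ}$.
\item There is a bounded continuous function $\psi$ on $\R^D_+$ such that $\dot U\ge\psi U$, $\psi(Z^0)>0$ and $\psi(Z^*)=0$.
\item If $U(0)>0$, the $\omega$-limit set of the solution is a compact subset of $\R_+^{D,\circ}$.
\end{enumerate}
\end{lem}

\begin{proof}
Under a constant force of infection $\varphi_j\ge 0$, group $j$ is at rest when
$$S_j=\frac{\alpha_j}{\mu_j+(1-\theta_j)\varphi_j},\qquad X_{jk}=\tau_{jk}S_j\varphi_j,\qquad\text{where }\tau_{jk}=b_{jk}\prod_{l<k}\gamma_{jl}b_{jl}.$$
Substituting these values in $\Phi$ defines a continuous, bounded, nondecreasing map $H$ of $\R_+^n$. Its fixed points correspond to the equilibria. Let $y$ be a positive right eigenvector of $A$, and take $\varphi_i=\sum_{j,k}\beta_{ijk}y_{jk}>0$. Since $\lambda>0$, the equation $Ay=\lambda y$ gives $y_{jk}<\tau_{jk}S_j^0\varphi_j$. Hence $H'(0)\varphi>\varphi$ in each coordinate, and $H(\delta\varphi)\ge\delta\varphi$ for small $\delta>0$. The iterates of $H$ from $\delta\varphi$ increase to a positive fixed point. This proves assertion 1.

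By \eqref{U}, the ratio $\dot U/U$ is at least $-C_0$ on $\{U>0\}$ and tends to $\lambda$ at $Z^0$. It is continuous near $Z^*$ and vanishes at $Z^*$. Let $\chi_0,\chi_*$ be continuous functions with values in $[0,1]$ and small disjoint supports, with $\chi_0(Z^0)=\chi_*(Z^*)=1$. Assertion 2 holds with
$$\psi=-C_0+\chi_0(C_0+\lambda/2)+\chi_*(C_0+\dot U/U).$$

Finally, a given solution stays in a compact set $K_0\subset\R^D_+$. Solutions starting in $K_0\cap\{U=0\}$ converge to $Z^0$ uniformly. So there is $T$ such that $\int_0^T\psi(Z(t))\,dt>1$ for all of them. By compactness, the same holds for initial values in $K_0\cap\{U<\delta\}$ if $\delta$ is small. Along the given solution, therefore, $U(t+T)\ge eU(t)$ whenever $U(t)<\delta$. Together with $\dot U\ge-C_0U$, this gives $\liminf_{t\to\infty}U(t)>0$. The $\omega$-limit set is thus an invariant subset of $\{U>0\}$, so it lies in $\R_+^{D,\circ}$.
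\end{proof}

Fix such an equilibrium $Z^*$, and mark values at $Z^*$ with a star. Let $\nu$ be an invariant probability measure of \eqref{ode} with compact support in $\R_+^{D,\circ}$, and write $\av{h}=\int h\,d\nu$. A dot denotes the derivative along \eqref{ode}. Invariance gives
\begin{equation}\label{null}
\langle\dot h\rangle=0\quad\text{for every }h\in C^1(\R_+^{D,\circ}).
\end{equation}
We use Volterra's function
$$g(x)=x-1-\ln x,\qquad x>0.$$
It is convex, decreases on $(0,1]$, increases on $[1,\infty)$, and vanishes only at $1$. Expanding both sides shows that
\begin{equation}\label{gid}
g(x/y)-g(x)=g(1/y)+(x-1)(1/y-1).
\end{equation}

Until the end of Proposition \ref{prop:node} we work with one group and drop its index $i$. Put
$$s=\frac S{S^*},\quad u=\frac\Phi{\Phi^*},\quad x_0=su,\quad x_k=\frac{X_k}{X_k^*}\ \ (1\le k\le m),\quad r=x_m,\quad a=\frac1{\Phi^*}.$$
At equilibrium, $\gamma_mX_m^*=\theta S^*\Phi^*$ and $\alpha=\mu S^*+(1-\theta)S^*\Phi^*$. The equations of the group therefore become
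\begin{equation}\label{node}
\begin{cases}
a\dot s=a\mu(1-s)+(1-x_0)+\theta(r-1),\\
b_k\dot x_k=x_{k-1}-x_k,\qquad 1\le k\le m.
\end{cases}
\end{equation}

\begin{lem}\label{lem:id}
Let $\Delta_k=\av{g(x_{k-1}/x_k)}\ge0$. For $1\le k\le m$,
\begin{equation}\label{chain}
\av{x_{k-1}}=\av{x_k},\qquad\av{x_{k-1}/x_k}=1,\qquad\av{g(x_{k-1})}=\av{g(x_k)}+\Delta_k.
\end{equation}
Moreover,
\begin{equation}\label{balance}
\av{g(u)}-\av{g(x_0)}=a\mu\av{\frac{(1-s)^2}s}+(1-\theta)\av{g(1/s)}+\theta\av{g(r/s)-g(r)}.
\end{equation}
\end{lem}

\begin{proof}
The first two identities in \eqref{chain} are \eqref{null} for $x_k$ and $\ln x_k$. They show that both $\Delta_k$ and $\av{g(x_{k-1})-g(x_k)}$ equal $\av{\ln x_k-\ln x_{k-1}}$.

Next multiply the first equation of \eqref{node} by $g'(s)=1-1/s$ and average. As $x_0/s=u$, we get
$$\av{u-x_0}=\av{a\mu\frac{(1-s)^2}{s}+\Big(\frac1s-1\Big)+\theta(r-1)\Big(\frac1s-1\Big)}.$$
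Since $g(u)-g(x_0)=u-x_0+\ln s$, identity \eqref{balance} follows from \eqref{gid} with $(x,y)=(r,s)$.
\end{proof}

The last term of \eqref{balance} comes from the loss of immunity, and it is the only one without an obvious sign. We shall prove that $\av{g(r/s)-g(r)}\ge-\Delta_1$. The first step eliminates $s$.

Choose $\kappa$ such that
\begin{equation}\label{kappa}
\mu\le\kappa\le\min_k\frac1{b_k},\qquad\prod_{k=1}^m(1-\kappa b_k)-\theta=a(\kappa-\mu).
\end{equation}
Such a number exists by the intermediate value theorem. Indeed, at $\kappa=\mu$ the left side of the equation is nonnegative, because $1-\mu b_k\ge\gamma_kb_k$, while the right side is zero. At $\kappa=\min_k1/b_k$ the left side is $-\theta$ and the right side is nonnegative. Define
$$q_k=\prod_{l<k}(1-\kappa b_l)\quad(1\le k\le m+1),\qquad w_k=q_kb_k\ge0\quad(1\le k\le m),$$
and
\begin{equation}\label{MQ}
w=a+\sum_{k=1}^mw_k,\qquad Y=\sum_{k=1}^mw_kx_k,\qquad M=\frac{as+Y}w,\qquad Q=\frac{ar+Y}w.
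\end{equation}
If the disease causes no deaths, then $\kappa=\mu$ and $M=N/N^*$. In all cases $Q$ is a convex combination of $x_1,\dots,x_m$.

\begin{lem}\label{lem:total}
We have $\av{g(r/s)-g(r)}\ge-\av{\ln(Q/r)}$.
\end{lem}

\begin{proof}
Since $q_1=1$ and $q_k-q_{k+1}=\kappa w_k$,
$$\dot Y=\sum_{k=1}^mq_k(x_{k-1}-x_k)=x_0-\kappa Y-q_{m+1}r.$$
By \eqref{kappa}, $q_{m+1}=\theta+a(\kappa-\mu)$. Adding the equation for $s$ gives
$$w\dot M=a\mu+1-\theta-\mu(as+Y)-(\kappa-\mu)(ar+Y).$$
The right side vanishes at $Z^*$, where $M=Q=1$. Therefore
$$\dot M=\mu(1-M)+(\kappa-\mu)(1-Q).$$
Multiplying by $1/M-1$ and using \eqref{null}, we obtain
$$(\kappa-\mu)\av{(Q-1)(1/M-1)}=\mu\av{(1-M)^2/M}.$$
If $\kappa>\mu$, it follows that $\av{(Q-1)(1/M-1)}\ge0$. If $\kappa=\mu$, it follows that $M=1$ almost everywhere, and the same inequality holds. By \eqref{gid}, $\av{g(Q/M)}\ge\av{g(Q)}$.

The number $Q/M=(ar+Y)/(as+Y)$ lies between $r/s$ and $1$, so $g(r/s)\ge g(Q/M)$ at every point. Hence $\av{g(r/s)}\ge\av{g(Q)}$. Finally, $\av Q=\av r$ by \eqref{chain}, so $\av{g(Q)-g(r)}=-\av{\ln(Q/r)}$.
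\end{proof}

To bound $\av{\ln(Q/r)}$ we need an inequality in one real variable.

\begin{lem}\label{lem:calc}
Let $b,h>0$, $c\ge h$ and $p\in\R$, and put $z=cp+bhp^2$. Suppose that $1+bp>0$, $1+z>0$ and $c+bhp\ge h$. Then
$$\ln(1+z)\le cp+g(1+bp).$$
\end{lem}

\begin{proof}
Let $p\ge0$ and $\xi=1+bp\ge1$. Since $h\le c$, we have $1+z\le1+cp\xi=\xi(1/\xi+cp)$. Hence
$$\ln(1+z)\le\ln\xi+1/\xi+cp-1=cp+g(1/\xi)\le cp+g(\xi).$$
The last step is the inequality $2\ln\xi\le\xi-1/\xi$ for $\xi\ge1$.

Let $p<0$. Then $z=p(c+bhp)\le hp<0$. We apply $\ln(1+t)\le t-t^2/2$, valid for $-1<t\le0$, first to $t=z$ and then to $t=bp$:
\[
\ln(1+z)\le cp+bhp^2-\tfrac12h^2p^2\le cp+\tfrac12b^2p^2\le cp+g(1+bp).\qedhere
\]
\end{proof}

The next lemma is the first place where the bound $m\le3$ is used.

\begin{lem}\label{lem:mart}
We have $\av{\ln(Q/r)}\le\Delta_1$.
\end{lem}

\begin{proof}
If $m=1$, then $Q=r$. If $m=2$, then $\av{Q/r}=1$ by \eqref{chain}, so $\av{\ln(Q/r)}\le0$.

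Let $m=3$. Consider the growth rates $p_k=\dot x_k/x_k$ as bounded random variables under $\nu$. They have mean zero, and
$$1+b_kp_k=x_{k-1}/x_k>0.$$
For $k=2,3$, the function $\ln(x_{k-1}/x_k)$ has derivative $p_{k-1}-p_k$ along the flow. Let $\phi$ be continuous on $\R$. Applying \eqref{null} to a primitive of $\phi$ composed with this function gives
$$\av{\phi\big(\ln(1+b_kp_k)\big)\,(p_{k-1}-p_k)}=0.$$
As $\phi$ is arbitrary, we have the martingale relations
\begin{equation}\label{mart}
\E_\nu[p_1\mid p_2]=p_2,\qquad\E_\nu[p_2\mid p_3]=p_3.
\end{equation}
Write $p=p_3$. By \eqref{mart}, the positivity of $1+b_1p_1$ passes to $1+b_1p_2$ and then to $1+b_1p$, almost everywhere. Two applications of the conditional Jensen inequality give
\begin{equation}\label{cx}
\av{g(1+b_1p)}\le\av{g(1+b_1p_2)}\le\av{g(1+b_1p_1)}=\Delta_1.
\end{equation}

Since $w_1=b_1$, the definition of $Q$ reads
$$w\,Q/r=a+w_3+w_2(1+b_3p)+b_1(1+b_2p_2)(1+b_3p).$$
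This expression is affine in $p_2$. By \eqref{mart},
$$0<\E_\nu[Q/r\mid p]=1+cp+b_1hp^2,\qquad c=\frac{w_2b_3+b_1b_2+b_1b_3}w,\quad h=\frac{b_2b_3}w.$$
From $\kappa b_2\le1$ we get $w_2=b_2-\kappa b_1b_2\ge b_2-b_1$. Therefore
$$c\ge\frac{b_2b_3+b_1b_2}w=h+\frac{b_1h}{b_3}.$$
As $p>-1/b_3$, this gives both $c\ge h$ and $c+b_1hp\ge h$. So Lemma \ref{lem:calc} applies with $b=b_1$. Using the conditional Jensen inequality, that lemma, $\av p=0$ and \eqref{cx}, we conclude that
\[
\av{\ln(Q/r)}\le\av{\ln(1+cp+b_1hp^2)}\le c\av p+\av{g(1+b_1p)}\le\Delta_1.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:node}
In each group,
\begin{equation}\label{damp}
\av{g(x_m)}\le\dots\le\av{g(x_1)}\le\av{g(u)}.
\end{equation}
If the last inequality is an equality, then $s=x_1=\dots=x_m=1$ on the support of $\nu$.
\end{prop}

\begin{proof}
All inequalities but the last follow from \eqref{chain}. Lemmas \ref{lem:total} and \ref{lem:mart} give $\av{g(r/s)-g(r)}\ge-\Delta_1$. We insert this in \eqref{balance} and use $\av{g(x_0)}=\av{g(x_1)}+\Delta_1$:
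$$\av{g(u)}-\av{g(x_1)}\ge a\mu\av{\frac{(1-s)^2}s}+(1-\theta)\Delta_1\ge0.$$

Suppose the left side is zero. Since $\theta<1$, we then have $s=1$ and $x_0=x_1$ on the support of $\nu$. This support consists of bounded orbits defined for all real times. On each of them $x_1$ is constant by \eqref{node}. The only bounded solutions of the equations for the later stages are then $x_k\equiv x_1$. The equation for $s$ reduces to $0=(1-\theta)(1-x_1)$, so $x_1=1$.
\end{proof}

We now restore the group index.

\begin{prop}\label{prop:net}
The measure $\nu$ is the point mass at $Z^*$.
\end{prop}

\begin{proof}
Let $\omega_{ijk}=f_{ijk}(X_{jk}^*)/\Phi_i^*$, so that $\sum_{j,k}\omega_{ijk}=1$. Omitting the terms of zero weight, we have
$$u_i=\sum_{j,k}\omega_{ijk}\frac{f_{ijk}(X_{jk})}{f_{ijk}(X_{jk}^*)}.$$
By (A2), each ratio lies between $1$ and $x_{jk}$. The convexity and the shape of $g$ give $g(u_i)\le\sum_{j,k}\omega_{ijk}\,g(x_{jk})$. Put $G_i=\av{g(x_{i1})}$ and $P_{ij}=\sum_k\omega_{ijk}$. Then \eqref{damp} yields
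\begin{equation}\label{loop}
G_i\le\av{g(u_i)}\le\sum_jP_{ij}G_j.
\end{equation}
The matrix $P$ is stochastic and irreducible, so it has a positive stationary row vector. If we sum \eqref{loop} against this vector, the two ends become equal. Hence $G_i=\av{g(u_i)}$ for every $i$, and Proposition \ref{prop:node} shows that the support of $\nu$ is $\{Z^*\}$.
\end{proof}

It remains to check linear stability. The comparison of moduli in the next proof is in the spirit of Hethcote and Thieme \cite{HT}.

\begin{lem}\label{lem:lin}
All eigenvalues of the Jacobian matrix $F'(Z^*)$ have negative real parts.
\end{lem}

\begin{proof}
Suppose $\zeta$ is an eigenvalue with $\operatorname{Re}\zeta\ge0$. Denote by hats the components of an eigenvector in the normalized variables, and the corresponding variations of $u$ and $x_0$. In each group, linearizing \eqref{node} gives
$$\hat x_0=\hat s+\hat u,\qquad(1+b_k\zeta)\hat x_k=\hat x_{k-1},\qquad a(\zeta+\mu)\hat s=\theta\hat x_m-\hat x_0.$$
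Hence $|\hat x_k|\le|\hat x_1|$ for $k\ge1$, and $\hat u=\big(1+b_1\zeta+R(\zeta)/a\big)\hat x_1$, where
$$R(\zeta)=\frac{1+b_1\zeta-\theta\Psi(\zeta)}{\zeta+\mu},\qquad\Psi(\zeta)=\frac1{(1+b_2\zeta)(1+b_3\zeta)}.$$
Here we set $b_k=0$ for $k>m$. At a point $\mathrm iy$ of the imaginary axis, $|\Psi|\le1$ and $y\operatorname{Im}\Psi=-(b_2+b_3)y^2|\Psi|^2\le0$. Thus
$$(\mu^2+y^2)\operatorname{Re}R(\mathrm iy)=\mu(1-\theta\operatorname{Re}\Psi)+b_1y^2-\theta y\operatorname{Im}\Psi>0.$$
The function $R$ is analytic on the closed right half-plane and tends to $b_1>0$ at infinity. By the minimum principle, $\operatorname{Re}R>0$ on that half-plane. So $|\hat u|>|\hat x_1|$ unless $\hat x_1=0$.

On the other hand, \eqref{elast} gives $|\hat u_i|\le\sum_{j,k}\omega_{ijk}|\hat x_{jk}|\le\max_j|\hat x_{j1}|$. Choosing $i$ to maximize $|\hat x_{i1}|$, we see that every $\hat x_{i1}$ is zero. Then all the other components vanish too, which is impossible for an eigenvector.
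\end{proof}

\begin{thm}\label{thm:main}
Assume {\rm(A1)--(A3)} and $\lambda>0$. Then \eqref{ode} has exactly one equilibrium $Z^*$ in $\R^D_+$ other than $Z^0$. It is positive and locally exponentially stable. Every solution in $\R_+^D$ for which some infected stage is initially nonzero converges to $Z^*$ at an exponential rate.
\end{thm}

\begin{proof}
Let $Z^*$ be given by Lemma \ref{lem:perm}, and consider a solution with $U(0)>0$. Its $\omega$-limit set is a compact invariant subset of $\R_+^{D,\circ}$. By the Krylov--Bogolyubov theorem, this set carries an invariant probability measure. By Proposition \ref{prop:net}, it therefore contains $Z^*$. So the solution enters every neighborhood of $Z^*$, and Lemma \ref{lem:lin} implies that it converges to $Z^*$ exponentially fast. Solutions with $U(0)=0$ converge to $Z^0$, so there is no further equilibrium.
\end{proof}

\subsection{Both Cases Under Weak Noise}
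We turn to \eqref{sde}, with arbitrary fixed vectors $\sigma_l$. Assume $\lambda\ne0$, and put
$$(\bar Z,\cD)=\begin{cases}(Z^0,\ \R_+^D)&\text{if }\lambda<0,\\ (Z^*,\ \{z\in\R_+^D:U(z)>0\})&\text{if }\lambda>0.\end{cases}$$
Below, $C$ denotes constants that do not depend on $\eps$ or on the initial value.

Let $L$ be the generator of \eqref{sde}, $N=\sum_iN_i$, and $\mu_0=\min_i\mu_i$. If $3\eps^2\max_l|\sigma_l|^2\le\mu_0$, then It\^o's formula and \eqref{size} give
\begin{equation}\label{mom}
LN^q\le C-\mu_0N^q,\qquad q=2,4.
\end{equation}
Dividing $Z_l$ by $\exp(\eps\sigma_l\cdot B)$ turns \eqref{sde} into a random differential equation with the same positivity properties as \eqref{ode}. Together with \eqref{mom}, this shows that each $z\in\R_+^D$ gives a unique global solution $Z_z(t)$ in $\R^D_+$. These solutions form a Feller process. The sets $\{U=0\}$ and $\{U>0\}$ are invariant, and a solution starting in the latter is positive for $t>0$. Let
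$$\Pi_t^z=\frac1t\int_0^t\delta_{Z_z(t')}\,dt'$$
be the occupation measure.

\begin{lem}\label{lem:conc}
There are numbers $e(\eps)$, tending to $0$ as $\eps\to0$, such that the following holds almost surely for small $\eps$ and each $z\in\cD$. The family $(\Pi_t^z)_{t\ge1}$ is tight, its limit points as $t\to\infty$ are invariant for \eqref{sde}, and
$$\limsup_{t\to\infty}\frac1t\int_0^t|Z_z(t')-\bar Z|\,dt'\le e(\eps).$$
\end{lem}

\begin{proof}
By \eqref{mom}, $\sup_t\E N(t)^4<\infty$. So the martingale part of $N(t)^2$ is almost surely $o(t)$. Using \eqref{mom} with $q=2$, we obtain
\begin{equation}\label{tight}
N(t)^2=O(t),\qquad\limsup_{t\to\infty}\int N^2\,d\Pi_t^z\le C\quad\text{a.s.}
\end{equation}
This gives tightness. For a Feller process, almost surely every weak limit point of the occupation measures is invariant; see \cite[Theorem 2.2]{Ben}, whose Lyapunov hypothesis we have just checked for $N^2$.

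If $\lambda>0$, the drift of $\ln U$ is at least $\psi-C\eps^2$, with $\psi$ as in Lemma \ref{lem:perm}. Its martingale part has quadratic variation at most $Ct$. By \eqref{tight}, $\limsup_{t\to\infty}t^{-1}\ln U(t)\le0$. Hence every limit point $\pi$ satisfies $\int\psi\,d\pi\le C\eps^2$.

Let $\cM_\eps$ be the set of invariant probability measures of \eqref{sde} that satisfy $\int N^2d\pi\le C$ and, if $\lambda>0$, also $\int\psi\,d\pi\le C\eps^2$. Define
$$e(\eps)=\sup_{\pi\in\cM_\eps}\int|z-\bar Z|\,\pi(dz).$$
The stated bound follows from the uniform integrability in \eqref{tight}.

It remains to show that $e(\eps)\to0$. Any sequence $\pi_j\in\cM_{\eps_j}$ with $\eps_j\to0$ is tight. Its limit points are invariant for \eqref{ode}. This is because, at each fixed time, solutions of \eqref{sde} converge in probability to those of \eqref{ode}, uniformly over compact sets of initial values. If $\lambda<0$, Theorem \ref{thm:ext} shows that each limit point is $\delta_{Z^0}$. If $\lambda>0$, Theorem \ref{thm:main} shows that it is a mixture of $\delta_{Z^0}$ and $\delta_{Z^*}$. The integral of $\psi$ against it is nonpositive, so it is $\delta_{Z^*}$. Thus $\pi_j$ converges weakly to $\delta_{\bar Z}$, and the bound on second moments gives $e(\eps)\to0$.
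\end{proof}

\begin{thm}\label{thm:noise}
Assume {\rm(A1)--(A3)} and $\lambda\ne0$. There are $\eps_0,\eta>0$ such that, for $0<\eps<\eps_0$ and all $z,z'\in\cD$,
\begin{equation}\label{sync}
\limsup_{t\to\infty}\frac1t\ln|Z_z(t)-Z_{z'}(t)|\le-\eta\quad\text{a.s.}
\end{equation}
There is a unique invariant probability measure $\pi_\eps$ on $\cD$. For each $z\in\cD$, the law of $Z_z(t)$ converges weakly to $\pi_\eps$, and so does $\Pi_t^z$ almost surely. As $\eps\to0$, $\pi_\eps$ converges weakly to $\delta_{\bar Z}$. If $\lambda<0$, all $X_{ik}(t)$ tend to zero exponentially fast almost surely. If $\lambda>0$, then $\pi_\eps(\R_+^{D,\circ})=1$.
\end{thm}

\begin{proof}
All eigenvalues of $F'(\bar Z)$ have negative real parts. For $\lambda>0$ this is Lemma \ref{lem:lin}. For $\lambda<0$ the matrix is block triangular, with diagonal blocks $A$ and negative scalars. So there are $\eta>0$ and an inner product $(\cdot,\cdot)$, with norm $\|\cdot\|$, such that $(y,F'(\bar Z)y)\le-3\eta\|y\|^2$ for all $y$. The matrix $F'$ is continuous, and it grows at most linearly by \eqref{elast}. Consequently, for all $z,z'\in\R_+^D$,
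$$\big(z-z',F(z)-F(z')\big)\le\big(-2\eta+C|z-\bar Z|+C|z'-\bar Z|\big)\|z-z'\|^2.$$
When both points are near $\bar Z$ this follows from continuity, and otherwise from the growth bound.

Let $z\ne z'$ and $W=Z_z-Z_{z'}$. This difference solves a linear stochastic equation with continuous adapted coefficients, so it never vanishes. It\^o's formula gives
$$\ln\frac{\|W(t)\|}{\|W(0)\|}\le\int_0^t\big(-2\eta+C|Z_z-\bar Z|+C|Z_{z'}-\bar Z|+C\eps^2\big)\,dt'+\mathcal N(t),$$
where $\mathcal N$ is a martingale with quadratic variation at most $Ct$. By Lemma \ref{lem:conc}, the left side of \eqref{sync} is at most $-2\eta+2Ce(\eps)+C\eps^2$. This proves \eqref{sync} for small $\eps$.

Lemma \ref{lem:conc} also provides an invariant probability measure $\pi$ with $\int|z-\bar Z|\,d\pi\le e(\eps)$. For small $\eps$ it gives positive mass to $\cD$. Both $\cD$ and its complement are invariant, so $\pi_\eps=\pi(\cdot\mid\cD)$ is invariant. Apply \eqref{sync} with $z'$ distributed according to $\pi_\eps$ and independent of $B$. We see that $Z_z$ is almost surely asymptotic to a stationary solution. Hence its law converges to $\pi_\eps$, and $\pi_\eps$ is the only invariant probability measure on $\cD$. In particular $\pi_\eps$ is ergodic. The ergodic theorem and \eqref{sync} now give the convergence of $\Pi_t^z$. By Lemma \ref{lem:conc}, it follows that $\int|z-\bar Z|\,d\pi_\eps\le e(\eps)$.

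If $\lambda<0$, take $z'=Z^0$ in \eqref{sync}. For this solution all $X_{ik}$ are identically zero, which gives extinction. If $\lambda>0$, solutions starting in $\cD$ are positive for $t>0$, so $\pi_\eps(\R_+^{D,\circ})=1$.
\end{proof}

\section{Discussion and Examples}\label{sec:ex}
\subsection{Discussion}
For \eqref{seirs} with an irreducible matrix $(\beta_{ij})$, Theorems \ref{thm:ext} and \ref{thm:main} leave no case undecided. If $R_0\le1$, the disease disappears. If $R_0>1$, it approaches one endemic level from every initial state in which it is present. No contact pattern, including a long directed cycle of groups, can sustain periodic or chaotic outbreaks. The same holds for the SIRS and SEIS models, for models with two immune stages, and for networks that mix these types.

The closest multigroup result known to us is that of \cite{MEK}. It concerns the SIRS model and assumes
\begin{equation}\label{mek}
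\delta_iR_i^*\le\mu_iS_i^*\quad\text{for all }i.
\end{equation}
In words, the flow out of the immune class into (S) must not exceed the natural deaths of susceptibles. This is a strong restriction when immunity is much shorter than life. Theorem \ref{thm:main} removes it and also allows a latent stage.

For the one-group SIR model, the results of \cite{DNDY} hold at every noise intensity and give convergence in total variation. Theorem \ref{thm:noise} needs weak noise, but it covers all the models \eqref{ode} and gives pathwise convergence. Total variation convergence is false at this level of generality. To see this, take two identical, symmetrically coupled groups subject to the same noise. By uniqueness, $\pi_\eps$ is carried by the diagonal, on which the two groups agree. A solution starting off the diagonal never meets its mirror image, so it never reaches the diagonal.

Some questions are not settled here. We do not treat strong noise, or \eqref{sde} at $\lambda=0$. The stages must be visited in series. The incidence must be linear in $S_i$, whereas the one-group problem of \cite{LHL} also allows nonlinear dependence on $S$.

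\subsection{Examples}
\begin{example}
Let group 1 be of SEIRS type, with $\alpha_1=501$, $\mu_1=\rho_1=1$, $\epsilon_1=19$, $\gamma_1=18$ and $\delta_1=9$. Let group 2 be of SIRS type, with $\alpha_2=300$, $\mu_2=\rho_2=1$, $\gamma_2=8$ and $\delta_2=9$. Take $\Phi_1=0.4I_1+0.12I_2$ and $\Phi_2=0.2I_1+0.31I_2$. Substitution shows that
$$(S_1,E_1,I_1,R_1)=(40,100,95,171),\qquad(S_2,I_2,R_2)=(20,100,80)$$
is an equilibrium. Hence $\lambda>0$ by Theorem \ref{thm:ext}. The return flows $\delta_iR_i^*$ are $1539$ and $720$, while $\mu_iS_i^*$ equals $40$ and $20$. So \eqref{mek} fails by a wide margin in both groups. By Theorem \ref{thm:main}, the equilibrium attracts every positive solution.
\end{example}

\begin{example}
Consider a vector-borne infection with mass-action transmission. Hosts follow the SEIRS pattern, and immune hosts may still transmit at a reduced rate. Vectors follow the SEI pattern and never recover. This is \eqref{ode} on a bipartite network, with $m_i=3$ for hosts, and $m_i=2$, $\gamma_{i2}=0$ for vectors. If the network is irreducible, the theorems apply to any number of host and vector populations.
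\end{example}

\begin{example}
The following instance of the instability found in \cite{HSD} shows that Theorem \ref{thm:main} fails for four stages. Take $n=1$, $m=4$, $\Phi=515.01X_1$, $\gamma_1=500$, $\gamma_2=\gamma_3=\gamma_4=1$, $\rho_k=0$ and $\alpha=\mu$. Restrict the system to the invariant hyperplane $N=1$. For $\mu=0$ there is a positive equilibrium with $\Phi^*=0.01$. Its characteristic polynomial is
$$(\zeta+0.01)(\zeta+1)^3+5(\zeta^2+3\zeta+3)=\zeta^4+3.01\zeta^3+8.03\zeta^2+16.03\zeta+15.01.$$
The third Hurwitz determinant is
$$3.01\cdot8.03\cdot16.03-16.03^2-3.01^2\cdot15.01<-5,$$
so there are roots with positive real part. By continuity, the endemic equilibrium is also unstable for all small $\mu>0$.
\end{example}

\end{document}
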